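\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof of Croot's theorem on smooth subsets of $\F_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that $a_1,\dots,a_d$ are non-zero integers with sum $0$, and that
$f:\Z_N\to[0,1]$. Croot proved that if $N$ is a large prime, and if all but
$k$ of the Fourier coefficients of $f$ have a small enough sum of squares,
then $f$ gives large total weight to the solutions of
$$
a_1x_1+\cdots+a_dx_d\ \equiv\ 0 \pmod N.
$$
We give a short proof of this theorem, with a better lower bound and with no
upper limit on $k$.

The argument runs as follows. We truncate the Fourier series of $f$ to get a
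function $g$ with $k$ terms. On the solutions having a given value of $x_d$,
the product $g(x_1)\cdots g(x_{d-1})$ is a combination of at most $k^{d-1}$
characters, so its average modulus is at least $k^{-(d-1)}$ times its modulus
at the constant solution. We then average over $x_d$ and replace $|g|$ by $f$.
\end{abstract}

\section{Introduction}

Let $N\geq 2$, write $\Z_N:=\Z/N\Z$, and suppose that
$$
f\ :\ \Z_N\ \to\ [0,1]\qquad\text{satisfies}\qquad \sum_n f(n)\ =\ \theta N\ >\ 0.
$$
Fix $d\geq 3$ and non-zero integers $a_1,\dots,a_d$ with $a_1+\cdots+a_d=0$.
We are interested in lower bounds for the counting function
$$
T(f)\ :=\ \sum_{\substack{x_1,\dots,x_d\in\Z_N\\ a_1x_1+\cdots+a_dx_d\equiv 0\ (\mathrm{mod}\ N)}}
f(x_1)\cdots f(x_d).
$$
For instance, the coefficients $1,1,-2$ give a weighted count of three-term
arithmetic progressions. Croot \cite{smooth} showed that $T(f)$ is large
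whenever $f$ is ``smooth'', meaning that nearly all of its Fourier mass sits at
a few places. Our purpose is to prove his theorem using only orthogonality of
characters and convexity.

The statement needs a little notation. Put
$$
\hat f(b)\ :=\ \sum_n f(n)\omega^{bn},\qquad \omega\ :=\ e^{2\pi i/N},
$$
and list the elements of $\Z_N$ as $b_1=0,b_2,\dots,b_N$ in such a way that the
numbers $\lambda_j:=\hat f(b_j)$ satisfy
$$
\theta N\ =\ \lambda_1\ \geq\ |\lambda_2|\ \geq\ \cdots\ \geq\ |\lambda_N|.
$$
By Parseval's identity, $\sigma^2:=\sum_j|\lambda_j|^2$ is at most $\theta N^2$.

\begin{theorem}[Croot \cite{smooth}]\label{croot_theorem}
Let $0<\eps<1$, and let $N$ be a sufficiently large prime. If $k$ is an integer
such that
$$
1000^{d/\eps}\,\theta^{-1/(\eps d)}\log N\ \leq\ k\ \leq\ N^{1/11}
\qquad\text{and}\qquad
\sum_{j\geq k}|\lambda_j|^2\ <\ k^{-(4+10\eps)(d-2)}\sigma^2,
$$
then
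$$
T(f)\ >\ 10^{-1}4^{-d}\,k^{-2(d-2)-2\eps(d-3/2)}\,\theta(\theta N)^{d-1}.
$$
\end{theorem}

We will prove the following stronger statement.

\begin{theorem}\label{main_theorem}
Let $N$ be coprime to $a_d$. If $k\geq 1$ is an integer such that
\begin{equation}\label{tail}
\sum_{j>k}|\lambda_j|^2\ \leq\ 4^{-d}k^{-2(d-1)}\theta^4N^2,
\end{equation}
then
$$
T(f)\ \geq\ \tfrac12\,k^{-(d-1)}\,\theta(\theta N)^{d-1}.
$$
\end{theorem}

\noindent{\bf Remark 1.} The modulus need not be large or prime, and the same
proof works in any finite abelian group of order coprime to $a_d$. No upper
bound on $k$ is needed, although once $k^{d-1}\geq N^{d-2}$ the constant
solutions alone give the stated bound.
\bigskip

\noindent{\bf Remark 2.} The only earlier proof of Theorem \ref{croot_theorem}
that we know is the original one. It dilates $f$ to separate its large
frequencies, smooths it, and transfers it to a group $\Z_M$ with $M$ a carefully
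chosen composite number. It then compares the result with a function that is
invariant under a large subgroup of $\Z_M$, for which solutions close to the
constant ones can be counted. Here Lemma \ref{peak} below takes us directly
from the constant solutions to the average over all solutions, and none of these
constructions is needed.
\bigskip

\noindent{\bf Remark 3.} Several of our ingredients have appeared before.
Lemma \ref{peak} is standard: it is the usual step in a well-known proof of the
uncertainty principle of Donoho and Stark \cite{donoho} (see
\cite[Section 3.1]{wigderson}). The idea of fixing one variable, and bounding
the count in the others by a power of the value of the function at that point,
is used by Croot \cite{decay} for three-term progressions in $\F_{p^n}$. There
it is carried out with a random subspace. The related observation that twisting
by characters cannot increase the modulus of the count appears in his proof of
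\cite[Lemma 1]{large}. What we add is that Lemma \ref{peak}, applied to a product
of translates of the truncated Fourier series, does all the work of the subspace.

\section{A type of set where Theorem \ref{main_theorem} applies}

To show condition (\ref{tail}) in use, we revisit the sumset example of
\cite{smooth}. It is only an illustration, since progressions in sumsets can be
found by simpler means, and it plays no part in the proofs.

Let $N$ be odd, let $S\subseteq\Z_N$ have $\theta N>0$ elements, and let $f$ be
$|S|^{-5}$ times the six-fold convolution of $1_S$. Then $f$ takes values in
$[0,1]$, has mean $\theta$, and satisfies $\hat f=|S|^{-5}(\widehat{1_S})^6$.
Parseval gives $|\widehat{1_S}(b_j)|^2\leq N|S|/k$ for $j>k$, and hence
$$
\sum_{j>k}|\lambda_j|^2\ \leq\ |S|^{-10}\,(N|S|/k)^5\,N|S|\ =\ k^{-5}\theta^{-4}N^2.
$$
Thus (\ref{tail}) holds with $d=3$ and
$k=\lceil 64\theta^{-8}\rceil\leq 65\theta^{-8}$. For the coefficients $1,1,-2$
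we obtain $T(f)\geq 10^{-4}\theta^{19}N^2$.

\section{Proof of Theorems \ref{croot_theorem} and \ref{main_theorem}}

We write $\E$ for the average over a finite set, which is $\Z_N$ unless another
is indicated.

\subsection{The auxiliary function $g$}

Assume the hypotheses of Theorem \ref{main_theorem}, and define
$$
g(n)\ :=\ N^{-1}\sum_{j\leq k}\lambda_j\,\omega^{-b_jn},\qquad
h\ :=\ |f-g|,\qquad \delta\ :=\ \E h.
$$
By Cauchy--Schwarz, Parseval and (\ref{tail}),
\begin{equation}\label{delta}
\delta\ \leq\ (\E h^2)^{1/2}\ =\ N^{-1}\Big(\sum_{j>k}|\lambda_j|^2\Big)^{1/2}
\ \leq\ 2^{-d}k^{-(d-1)}\theta^2.
\end{equation}
We also have
$$
\E\big(f|g|\big)\ \geq\ \big|\E(f\bar g)\big|\ =\ N^{-2}\sum_{j\leq k}|\lambda_j|^2\ \geq\ \theta^2.
$$
So Jensen's inequality, for the probability weights $f(n)/(\theta N)$, gives
\begin{equation}\label{diagonal}
\E\big(f|g|^{d-1}\big)\ \geq\ \theta\,\Big(\theta^{-1}\E\big(f|g|\big)\Big)^{d-1}\ \geq\ \theta^d.
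\end{equation}

\subsection{From the constant solutions to all solutions}

\begin{lemma}\label{peak}
If $P$ is a linear combination of at most $m$ characters of a finite abelian
group $W$, then $|P(0)|\leq m\,\E_{t\in W}|P(t)|$.
\end{lemma}

\noindent{\bf Proof of the Lemma.} Collect equal characters, so that
$P=\sum_\chi c_\chi\chi$ with at most $m$ distinct $\chi$. By orthogonality,
$|c_\chi|=|\E_{t\in W}P(t)\overline{\chi(t)}|\leq\E_{t\in W}|P(t)|$. Since
$P(0)=\sum_\chi c_\chi$, the lemma follows. \hfill$\blacksquare$
\bigskip

We apply this in the group
$$
W\ :=\ \{t\in\Z_N^{d-1}\ :\ a_1t_1+\cdots+a_{d-1}t_{d-1}=0\}.
$$
For fixed $y\in\Z_N$, multiplying out the product
$$
P(t)\ :=\ g(y+t_1)\cdots g(y+t_{d-1})
$$
expresses it as a linear combination of at most $k^{d-1}$ characters of $W$.
Therefore
$$
|g(y)|^{d-1}\ =\ |P(0)|\ \leq\ k^{d-1}\,\E_{t\in W}\prod_{i<d}|g(y+t_i)|.
$$
Multiplying by $f(y)$, averaging over $y$, and using (\ref{diagonal}), we get
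\begin{equation}\label{gcount}
k^{-(d-1)}\theta^d\ \leq\ \E_y\,\E_{t\in W}\,f(y)\prod_{i<d}|g(y+t_i)|.
\end{equation}

\subsection{Replacing $|g|$ by $f$}

Because $a_1+\cdots+a_d=0$, the tuple
$$
(x_1,\dots,x_d)\ :=\ (y+t_1,\dots,y+t_{d-1},\,y),\qquad y\in\Z_N,\ t\in W,
$$
runs exactly once through the solutions of our congruence. Because $a_d$ is
invertible modulo $N$, each $(x_1,\dots,x_{d-1})\in\Z_N^{d-1}$ extends to
exactly one solution. So there are $N^{d-1}$ solutions, and in the average
(\ref{gcount}) the variables $x_1,\dots,x_{d-1}$ are independent and uniform.

Now $|g|\leq f+h$, and so
$$
f(x_d)\prod_{i<d}|g(x_i)|\ \leq\ \prod_{i\leq d}f(x_i)\ +\
\Big(\prod_{i<d}(f+h)(x_i)-\prod_{i<d}f(x_i)\Big).
$$
Here we dropped a factor $f(x_d)\leq 1$ from the bracket, which is non-negative.
Averaging over all solutions, we deduce from (\ref{gcount}) that
\begin{equation}\label{key}
k^{-(d-1)}\theta^d\ \leq\ N^{-(d-1)}T(f)\ +\ (\theta+\delta)^{d-1}-\theta^{d-1}.
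\end{equation}
By (\ref{delta}) we have $\delta\leq\theta$, so the binomial theorem and
(\ref{delta}) give
$$
(\theta+\delta)^{d-1}-\theta^{d-1}\ \leq\ 2^{d-1}\theta^{d-2}\delta\ \leq\ \tfrac12\,k^{-(d-1)}\theta^d.
$$
Inserting this into (\ref{key}) proves Theorem \ref{main_theorem}.
\hfill$\blacksquare$

\subsection{The conclusion of the proof of Theorem \ref{croot_theorem}}

Assume the hypotheses of Theorem \ref{croot_theorem}, with the prime $N$ large
enough that $N>|a_d|$ and $\log N\geq 1$. Then $N$ is coprime to $a_d$, and the
lower bound on $k$ implies $k^{-\eps d}\leq 2^{-d}\theta$. Since $d\geq 3$, we
have $4(d-2)\geq 2(d-1)$ and $10(d-2)\geq 3d$. Hence
$$
\sum_{j>k}|\lambda_j|^2\ <\ k^{-2(d-1)}\,(k^{-\eps d})^3\,\theta N^2
\ \leq\ 8^{-d}k^{-2(d-1)}\theta^4N^2,
$$
and (\ref{tail}) holds. Theorem \ref{main_theorem} and the inequality
$d-1\leq 2(d-2)$ now give
$$
T(f)\ \geq\ \tfrac12\,k^{-(d-1)}\theta(\theta N)^{d-1}
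\ >\ 10^{-1}4^{-d}\,k^{-2(d-2)-2\eps(d-3/2)}\,\theta(\theta N)^{d-1},
$$
which is Theorem \ref{croot_theorem}. \hfill$\blacksquare$

\end{document}
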